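\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\la{\lambda}
\def\coef#1{\left\langle#1\right\rangle}
\def\fl#1{\left\lfloor#1\right\rfloor}
\def\cl#1{\left\lceil#1\right\rceil}
\def\out{{\mathrm{out}}}
\def\mi{{\mathrm{mid}}}
\def\inn{{\mathrm{in}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Periodicity of Taylor coefficients at inert primes]
{Periodicity at inert primes for Romik's sequence and for the Taylor
coefficients of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11F33; Secondary 11F37, 11B83, 14L05}
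\keywords{Jacobi theta function, Taylor coefficients, congruences,
complex multiplication, Gross--Hopkins period map}

\begin{abstract}
Krattenthaler and M\"uller proved that Romik's sequence $d(n)$ of Taylor
coefficients of $\theta_3$ at $i$ is eventually periodic modulo $p^e$ if
$p\equiv1$ (mod~4), and eventually zero if $p\equiv3$ (mod~4). We show that
the second case is periodic too, once $d(n)$ is divided by an explicit
falling factorial. This gives a formula for the $p$-adic valuation of
$d(n)$, and with it their conjectured vanishing bound. More generally, we
treat any modular form of positive integral or half-integral weight, any CM
point, and any odd inert prime $p$ not dividing the level or the conductor.
We prove (1) that, with very few exceptions, the $N$-th Taylor coefficient is
zero or has valuation asymptotic to $2N/(p^2-1)$, and (2) that the
renormalised Taylor coefficients are periodic modulo all powers of $p$ if and
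only if the Fourier coefficients $a(n)$ vanish whenever $p$ divides $n$
exactly once. We also prove a conjecture of Larson and Smith for CM points of
conductor prime to~$p$.
\end{abstract}
\maketitle

\section{Introduction}

Jacobi's theta function $\theta_3(\tau)=\sum_{n\in\Z}e^{\pi in^2\tau}$ has an
expansion at $\tau=i$ of the form
\begin{equation}\label{eq:Romik}
\theta_3\left(i\frac{1+z}{1-z}\right)=\theta_3(i)(1-z)^{1/2}
\sum_{n\ge0}\frac{d(n)}{(2n)!}\Phi^nz^{2n},\qquad
\Phi=\frac{\Gamma^8(1/4)}{128\pi^4}=\frac{\pi^2\theta_3^8(i)}8 .
\end{equation}
Romik \cite{Ro} discovered that the $d(n)$ are integers. They begin
$$
1,\ 1,\ -1,\ 51,\ 849,\ -26199,\ 1341999,\ 82018251,\ 18703396449,\ \dots
$$
His conjectures on their residues were taken up by Scherer \cite{Sc}, by
Guerzhoy, Mertens and Rolen \cite{GMR}, by Wakhare \cite{Wa}, and by Kim and
Lee \cite{KL}. Krattenthaler and M\"uller \cite[Theorem~1]{KM} treat all
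prime powers. They prove that
\begin{enumerate}
\item if $p\equiv3$ (mod~4) and $e\ge2$, then $p^e\mid d(n)$ for
$n\ge(e-1)p^2/2$;
\item if $p\equiv1$ (mod~4), then $(d(n))_{n\ge e+1}$ has period
$\frac14p^{e-1}(p-1)^2$ modulo $p^e$;
\item if $e\ge3$, then $(d(n))_{n\ge0}$ has period $2^{e-1}$ modulo $2^e$.
\end{enumerate}
They also conjecture that $n\ge ep^2/4$ suffices in (1); see \cite[\S13]{KM}.

Our subject is Item (1). A vanishing bound, even the best one, neither
identifies the power of $p$ in $d(n)$ nor describes the cofactor. Our first
theorem does both, and it shows that the primes $p\equiv3$ (mod~4) obey a law
just like (2). We fix embeddings of $\overline\Q$ into $\C$ and $\C_p$, and
normalise the valuation by $v_p(p)=1$.

\begin{theorem}\label{thm:A}
Let $p\equiv3$ {\em(mod~4)} be prime. For $n\ge0$ put $q=\fl{2n/(p+1)}$ and
$$
\tilde d(n)=\frac{(4n-2q)!}{(4n)!}\,d(n).
$$

{\em(1)} The numbers $\tilde d(n)$ are $p$-integral. In particular,
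$p^e\mid d(n)$ for $n\ge ep^2/4$.

{\em(2)} For all $e\ge1$ and $n\ge0$,
\begin{equation}\label{eq:dper}
\tilde d\left(n+\tfrac12p^{e-1}(p+1)\right)\equiv
\big(2^{(p-3)/4}\cdot1\cdot5\cdot9\cdots(2p-1)\big)^{2p^{e-1}}\tilde d(n)
\pmod{p^e}.
\end{equation}
Hence $(\tilde d(n))_{n\ge0}$ is purely periodic modulo $p^e$, and
$\frac14p^{e-1}(p^2-1)$ is a period.

{\em(3)} Let $n_0$ be the remainder of $n$ modulo $(p+1)/2$. There is a
non-zero polynomial $Q$ over $\C_p$, depending only on $p$ and $n_0$, such
that
$$
v_p(d(n))=v_p\left(\frac{(4n)!}{(4n-2q)!}\right)+v_p(Q(q)).
$$
One can take $Q=1$ if and only if $p\nmid d(n_0)$.
\end{theorem}

For example, modulo 7 the sequence $d(n)$ reads $1,1,6,2,2,2,1,0,3,\dots$ and
then dies out, whereas $\tilde d(n)$ repeats $1,1,6,2$ for ever. For
$p=3,7,11$ one has $Q=1$ in every class. This fails for $p=71$, which divides
$d(5)$.

Our main result settles the same questions for arbitrary modular forms and CM
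points. Let $k\in\frac12\Z$ be positive and let $4\mid M$. By a {\it modular
form of weight $k$ and level $M$} we mean a holomorphic function
$f(\tau)=\sum_na(n)e^{2\pi in\tau/M}$ on the upper half-plane such that
$R=f/\theta_3^{2k}$ is invariant under $\Gamma(M)$ and meromorphic at the
cusps. This covers the usual forms of integral and half-integral weight on
congruence subgroups, with the level multiplied by a power of 2 if necessary.
Let $\tau_0$ be a CM point, and let $D$ be the discriminant of its order. We
define $c(N)$ by
\begin{equation}\label{eq:c}
f(\tau)=\theta_3^{2k}(\tau_0)(1-z)^k\sum_{N\ge0}\frac{c(N)}{N!}(\Omega z)^N,
\qquad z=\frac{\tau-\tau_0}{\tau-\overline\tau_0},\quad
\Omega=\frac{\pi\operatorname{Im}(\tau_0)\theta_3^4(\tau_0)}{\sqrt8}.
\end{equation}
In terms of the Maass--Shimura derivative $\partial$ (see \cite[\S1]{KL}),
\begin{equation}\label{eq:MS}
c(N)=(-8\sqrt2)^N\,\partial^Nf(\tau_0)\big/\theta_3^{2k+4N}(\tau_0).
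\end{equation}
For $f=\theta_3$ and $\tau_0=i$ we have $c(2n)=d(n)$. Throughout, we write
$$
N=(p+1)q+r\quad(0\le r\le p),\qquad
\gamma(N)=\frac{N!}{p^q}\binom{N+k-1}q,\qquad
\tilde c(N)=\frac{c(N)}{\gamma(N)}.
$$

\begin{theorem}\label{thm:B}
Let $p\nmid M$ be a prime with $\left(\frac Dp\right)=-1$. Let $f\ne0$ be a
modular form of weight $k$ and level $M$ whose coefficients $a(n)$ are
$p$-integral elements of a number field.

{\em(1)} For all $N$ we have $v_p(c(N))\ge v_p(N!)-q\ge2\fl{N/p^2}-1$. If $k$
is an integer and $k\le p$, then $v_p(c(N))\ge2\fl{N/p^2}$.

{\em(2)} On each residue class modulo $p+1$ on which $c(N)$ is not
identically zero,
$$
v_p(c(N))=\frac{2N}{p^2-1}+O(\log N)
$$
outside a set of density zero. With the error term $O(\log^2Z)$, the formula
holds for all but $O(\log^2Z)$ of the $N\le Z$ in the class. The constants
depend on $f$, $\tau_0$ and $p$.

{\em(3)} The following are equivalent:
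\begin{enumerate}
\item[(a)] $a(n)=0$ whenever $v_p(n)=1$;
\item[(b)] $(\tilde c(N))_{N\ge0}$ is $p$-integral and purely periodic modulo
every power of $p$;
\item[(c)] $v_p(\tilde c(N))$ is bounded below.
\end{enumerate}
\end{theorem}

Condition (a) does not involve $\tau_0$. It holds for unary theta series, and
for Hecke eigenforms of integral weight whose $p$-th eigenvalue is zero. At
$\tau_0=i$, it shows that (b) is true for $\theta_3$ and $\theta_3^2$ and
false for every higher power of $\theta_3$, because $2p$ is a sum of three
squares.

The closest earlier results for general forms are due to Larson and Smith
\cite{LS}, for $\mathrm{SL}_2(\Z)$, and to Kim and Lee \cite{KL}, for
$\Gamma_1(4)$. For $p\ge5$ and $N\ge p^2$ they obtain the lower bound
$\fl{N/p^2}+1$, which by Part (2) is about half the truth. Larson and Smith
prove the bound $2\fl{N/p^2}$ in an initial range of $N$ when $p\ge2k-2$, and
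conjecture it for all $N$ when $p\ge k$. Corollary~\ref{cor:LS} proves their
conjecture when $p$ does not divide the conductor.

There are related results on other quantities. Katz \cite{Ka3} found
divisibilities and congruences for Bernoulli--Hurwitz numbers at
supersingular primes. Bannai, Kobayashi and Yasuda \cite{BKY} studied the
radius of convergence of the supersingular sigma function, which the heat
equation links to the rate in Part (2) for theta functions. For $p$-adic
interpolation of Maass--Shimura derivatives at non-split primes by other
methods, see \cite{AI,Kr}. Our tools are the period map of Gross and Hopkins
\cite{GH} and the canonical subgroup of Lubin and Katz \cite{Ka1}.

In Section~\ref{sec:GH} we express $c(N)$ through the Gross--Hopkins periods.
In Section~\ref{sec:pf} we deduce that, as a function of $q$, the number
$\tilde c(N)$ is essentially a power series plus an infinite sum of simple
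fractions. Sections~\ref{sec:low} and~\ref{sec:growth} prove Parts (1) and
(2) of Theorem~\ref{thm:B}. In Section~\ref{sec:per} we identify the residues
of the simple fractions in terms of the operator $U_p$, which gives Part (3).
Theorem~\ref{thm:A} follows in Section~\ref{sec:d}, and
Section~\ref{sec:open} records what remains open.

\section{The Taylor coefficients and the Gross--Hopkins periods}
\label{sec:GH}

The aim of this section is to find a $p$-adic coordinate in which
\eqref{eq:c} becomes explicit. The hypotheses of Theorem~\ref{thm:B} are in
force unless we say otherwise; note that $p$ is odd. Let $W$ be the ring of
integers of the completed maximal unramified extension of $\Q_p$. Let $\cO$
be the ring of integers of a sufficiently large finite extension of $W[1/p]$.

Let $\la=\theta_2^4/\theta_3^4$, $\la_0=\la(\tau_0)$ and $x=\la-\la_0$. The
affine modular curve $Y$ of $\Gamma(M)$ has a smooth model over $\cO$ that is
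finite \'etale over the $\la$-line minus $\{0,1\}$; see \cite{KaM}. By the
$q$-expansion principle \cite[\S1.6]{Ka1}, $R$ is regular on this model. By
the theory of complex multiplication, $\tau_0$ gives an integral point of
$Y$ with supersingular reduction, and $\Q(\la_0)$ is unramified at $p$.
Therefore
$$
\la_0,\,1-\la_0\in W^\times,\qquad R\in\cO[[x]].
$$
The solutions of Legendre's equation
\begin{equation}\label{eq:Leg}
\la(1-\la)y''+(1-2\la)y'-\tfrac14y=0
\end{equation}
are the linear combinations of $\theta_3^2(\tau)$ and $\tau\theta_3^2(\tau)$.
Two of them are
$$
A=\frac{\theta_3^2(\tau)}{\theta_3^2(\tau_0)(1-z)},\qquad B=\Omega zA,
$$
which we regard as power series in $x$. From \eqref{eq:c} and
$d\la/d\tau=\pi i\la(1-\la)\theta_3^4$ we get
\begin{equation}\label{eq:RA}
\sum_{N\ge0}\frac{c(N)}{N!}(\Omega z)^N=RA^k,\qquad
A^2\,\frac{d(\Omega z)}{dx}=-\frac1{2\sqrt8\,\la(1-\la)}.
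\end{equation}

We recall the following from \cite[\S\S12, 21, 22, 25]{GH}; see also the
summary in \cite[\S2.3]{Lo}. The series $g$ defined by
$$
g(u,X)=X+\frac up\,g(u^p,X^p)+\frac1p\,g(u^{p^2},X^{p^2})
$$
is the logarithm of a formal group $\mathcal G_u$ over $W[[u]]$. This group
is a universal deformation of its special fibre, which has height 2. Its
de Rham cohomology, the module of quasi-logarithms, has the basis
$g,\partial g/\partial u$ and the connection $\partial/\partial u$. Take the
horizontal basis that agrees with this basis at $u=0$. The coordinates
$\phi_0,\phi_1$ of $g$ in the horizontal basis converge for $v_p(u)>0$. They
are the limits of $p^n\langle X^{p^{2n}}\rangle g$ and
$p^n\langle X^{p^{2n-1}}\rangle g$, where $\coef{X^m}$ extracts a
coefficient. Thus $\phi_0(0)=1$, $\phi_1(0)=0$, and
\begin{equation}\label{eq:phi}
\phi_0(u)=\frac up\,\phi_1(u^p)+\phi_0(u^{p^2}),\qquad
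\phi_1(u)=u\,\phi_0(u^p)+\phi_1(u^{p^2}).
\end{equation}
We put $w=\phi_1/\phi_0=u+\cdots$.

\begin{proposition}\label{prop:GH}
There are a coordinate $u=\beta x+\dots\in W[[x]]$ with $\beta\in W^\times$,
a series $\varepsilon\in1+uW[[u]]$ and a constant $b\in W^\times$ such that
$A=\varepsilon\phi_0$ and $w=b\,\Omega z$.
\end{proposition}

\begin{proof}
Let $E$ be the Legendre curve with parameter $\la_0+x$, let $E_0$ be its
fibre at $x=0$, and let $\omega$ be its standard invariant differential. Up
to a constant, the periods of $\omega$ are
$$
\theta_3^2(\tau)\,(1,\tau)
=\frac{\theta_3^2(\tau)}{1-z}\big((1,\tau_0)-z\,(1,\overline\tau_0)\big).
$$
The classes with periods $(1,\tau_0)$ and $(1,\overline\tau_0)$ span the two
eigenlines of complex multiplication on $H^1_{\rm dR}(E_0)$. Hence
\begin{equation}\label{eq:omega}
\omega=Ae_0+Be_1,
\end{equation}
where $e_0,e_1$ are horizontal and span these eigenlines at $x=0$. Since
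$A(0)$ and $B'(0)$ are algebraic and non-zero, \eqref{eq:omega} is an
identity over $\overline\Q[[x]]$. We may therefore read it $p$-adically.

The formal group of $E_0$ over $W$ has height 2 and an action of the
unramified quadratic extension of $\Z_p$. The same is true of $\mathcal G_0$.
By the uniqueness of canonical liftings \cite{Gr}, they are isomorphic, and
that quadratic extension is their full endomorphism ring. By the Serre--Tate
theorem, the formal group of $E$ over $W[[x]]$ is a universal deformation. So
the isomorphism extends to one with $\mathcal G_u$, over an isomorphism
$W[[u]]\cong W[[x]]$ under which $u=0$ corresponds to $x=0$.

Restriction identifies $H^1_{\rm dR}(E)$ with the de Rham cohomology of the
formal group, compatibly with connections and endomorphisms
\cite[\S5]{Ka2}. It takes $\omega$ to a unit multiple of $g$. For a primitive
$(p^2-1)$-st root of unity $\zeta$, the automorphism $X\mapsto\zeta X$ of
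$\mathcal G_0$ multiplies $g(0,X)$ by $\zeta$ and
$\frac{\partial g}{\partial u}(0,X)$ by $\zeta^p$. These two classes thus
span the eigenlines. Comparison with \eqref{eq:omega} gives
$A=\varepsilon\phi_0$ and $bB=\varepsilon\phi_1$ for a constant $b$. The
second formula in \eqref{eq:RA} gives
\begin{equation}\label{eq:b}
b=-2\sqrt8\,\la_0(1-\la_0)\beta\in W^\times.\qedhere
\end{equation}
\end{proof}

Next we split off the $p+1$ zeros of $\phi_0$ nearest to the origin. Put
$i^*=i-\fl{i/p}$. The series $\sum g_it^i\in\cO[[t]]$ with $v_p(g_i)\ge i^*$
for all $i$ form a ring $\Lambda$, and they converge for $v_p(t)>\frac1p-1$.
Let $\cU$ consist of the series in $\Lambda\cap\Z_p[[t]]$ that have constant
term 1 and are congruent to 1 modulo $p^2$. This is a group, closed under
powers with exponents in $\Z_p$.

\begin{lemma}\label{lem:fac}
There are $\kappa\in1+p^2\Z_p$ and $U_0,U_1\in\cU$ such that
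$$
\phi_0=(1+t)U_0(t),\qquad\phi_1=uU_1(t),\qquad\text{where }t=\kappa u^{p+1}/p.
$$
\end{lemma}

\begin{proof}
Put $T=u^{p+1}/p$. The equations \eqref{eq:phi} determine $\phi_0$ and
$\phi_1$ recursively. They are solved by $\phi_0=\psi_0(T)$ and
$\phi_1=u\psi_1(T)$, where $\psi_0,\psi_1\in1+T\Z_p[[T]]$ are defined by
\begin{align*}
\psi_0(T)&=T\psi_1(p^{p-1}T^p)+\psi_0(p^{p^2-1}T^{p^2}),\\
\psi_1(T)&=\psi_0(p^{p-1}T^p)+(pT)^{p-1}\psi_1(p^{p^2-1}T^{p^2}).
\end{align*}
The four series $\psi_j(\cdots)$ on the right lie in $\cU$. Hence
$\psi_1\in\cU$, and $\psi_0=\psi_1(p^{p-1}T^p)\,(T+G(T))$ with $G\in\cU$. By
Hensel's lemma, $T+G(T)$ has a root $T_0\equiv-1$ (mod~$p^2$) in $\Z_p$, and
$$
T+G(T)=(1-T/T_0)\cdot(-T_0)\left(1+\frac{G(T)-G(T_0)}{T-T_0}\right).
$$
The difference quotient is divisible by $p^2$, and it lies in $\Lambda$
because $i^*$ is non-decreasing. So the cofactor of $1-T/T_0$ lies in $\cU$.
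Take $\kappa=-1/T_0$.
\end{proof}

\section{A partial fraction expansion for the sequence $(\tilde c(N))_{N\ge0}$}
\label{sec:pf}

Here we derive the formula on which all later sections rest; it is stated in
Proposition~\ref{prop:pf}.

By \eqref{eq:RA} and Proposition~\ref{prop:GH}, the series
$S=R\varepsilon^k\phi_0^2\,dw/du$ lies in $\cO[[u]]$. Write
$S=\sum_{r=0}^pu^rS_r(t)$, so that $S_r\in\cO[[pt]]\subset\Lambda$. Put
$$
G_r=S_rU_0^{k-1}/U_1\in\Lambda,\qquad H=U_0/U_1\in\cU .
$$
For every integer $N$, Lemma~\ref{lem:fac} gives
\begin{equation}\label{eq:form}
RA^kw^{-N-1}dw=S\phi_0^{N+k-1}\phi_1^{-N-1}du
=\sum_{s=0}^pu^{s-N}(1+t)^{N+k-1}G_sH^N\,\frac{du}u .
\end{equation}
Fix $r$, and define polynomials
$$
h_i(X)=\sum_{j=0}^i\binom{(p+1)X+r}j\coef{t^i}G_r(H-1)^j .
$$
Then $h_i(y)=\coef{t^i}G_rH^{(p+1)y+r}$ for $y\in\Z_p$. Taking the residue of
\eqref{eq:form} at $u=0$, we obtain
\begin{equation}\label{eq:sum}
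c(N)=b^N\kappa^q\,\frac{N!}{p^q}\sum_{i=0}^q\binom{N+k-1}{q-i}h_i(q).
\end{equation}

\begin{lemma}\label{lem:h}
{\em(1)} We have $v_p(h_i(y))\ge i^*$ for $y\in\Z_p$.

{\em(2)} We have $h_0\in\cO$, $h_1\in p\cO+p^2\cO[X]$, and
$h_i\in p^{\fl{i/2}+1}\cO[X]$ for $i\ge1$.
\end{lemma}

\begin{proof}
The coefficient $\coef{t^i}G_r(H-1)^j$ has valuation at least
$V=\max(i^*,2j)$. This gives (1) and the claims on $h_0$ and $h_1$. For
$i\ge1$, Legendre's formula gives $v_p(j!)<V/4$. So the integer $V-v_p(j!)$
exceeds $\frac34i^*\ge i/2$.
\end{proof}

Let $j_0<j_1<\cdots$ be the integers $j\ge0$ with $r+k+j\in p\Z_p$, and put
$y_l=-(r+k+j_l)/p$. Then $j_l=j_0+pl$ and $y_l=y_0-l$. Each $y_l$ is a
negative element of $k+\Z$. Let $\cO\langle X\rangle$ denote the ring of
power series over $\cO$ whose coefficients tend to zero.

\begin{proposition}\label{prop:pf}
For each $r$ there are $P_r\in\cO+p\cO\langle X\rangle$ and
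$\rho_{r,l}\in p^{2l}\cO$ such that, for all integers $q\ge0$,
\begin{equation}\label{eq:pf}
\tilde c(N)=b^N\kappa^qF_r(q),\qquad
F_r(q)=P_r(q)+\sum_{l\ge0}\frac{\rho_{r,l}}{q-y_l}.
\end{equation}
\end{proposition}

\begin{proof}
Dividing \eqref{eq:sum} by $\gamma(N)$, we get the first equation with
$$
F_r(q)=\sum_{i\ge0}h_i(q)J_i(q),\qquad
J_i(X)=\prod_{j=0}^{i-1}\frac{X-j}{pX+r+k+j}.
$$
Fix $i$, and let $\nu\le\cl{i/p}$ be the number of $l$ with $j_l<i$. The
denominator with $j=j_l$ is $p(X-y_l)$, and the other denominators are units
of $\cO\langle X\rangle$. Hence $h_iJ_i=Q_i/\prod_{l<\nu}(X-y_l)$, where
$Q_i\in p^{\fl{i/2}+1-\cl{i/3}}\cO\langle X\rangle$ for $i\ge1$ by
Lemma~\ref{lem:h}(2). Division with remainder gives
$$
h_iJ_i=P^{(i)}+\sum_{l<\nu}\frac{\rho^{(i)}_l}{X-y_l},
$$
where $P^{(i)}$ is at least as divisible by $p$ as $Q_i$. Thus
$P^{(i)}\to0$, and $P^{(i)}\in p\cO\langle X\rangle$ for $i\ge2$. For
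$i=0,1$, the descriptions of $h_0$ and $h_1$ show that
$P^{(i)}\in\cO+p\cO\langle X\rangle$.

Next, $\rho^{(i)}_l=\pm Q_i(y_l)/(l!\,(\nu-1-l)!)$. The product
$\prod_{j<i}(y_l-j)$ is divisible by $i!$ in $\Z_p$. Since $i>p(\nu-1)$, we
have $v_p(i!)\ge\nu-1+v_p((\nu-1)!)$. So Lemma~\ref{lem:h}(1) yields
$$
v_p(\rho_l^{(i)})\ge i^*+v_p(i!)-\nu-v_p((\nu-1)!)\ge i^*-1\ge(p-1)l\ge2l,
$$
where we used $i\ge pl+1$. Put $P_r=\sum_iP^{(i)}$ and
$\rho_{r,l}=\sum_{i>j_l}\rho_l^{(i)}$. For fixed $q$, the number $2(q-y_l)$
is a positive integer, so $v_p(q-y_l)=O(\log(l+2))$. The terms of the double
series therefore tend to zero, and we may rearrange it.
\end{proof}

\section{The sequence $(c(N))_{N\ge0}$ modulo prime powers}
\label{sec:low}

In this section we prove the lower bounds and deduce the conjecture of Larson
and Smith for conductors prime to $p$.

\begin{proof}[Proof of Theorem~{\em\ref{thm:B}(1)}]
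The inequality $v_p(c(N))\ge v_p(N!)-q$ is immediate from \eqref{eq:sum}.
Put $e=\fl{N/p^2}$, and write $q+r=pq'+s$ with $0\le s<p$. Then
$\fl{N/p}=q+q'$ and $e=q'+\delta$, where $\delta=\fl{(q'+s-r)/p}$. By
Legendre's formula,
$$
v_p(N!)-q\ge q'+e+\fl{e/p}=2e+\fl{e/p}-\delta .
$$
We are done unless $\fl{e/p}<\delta$. In that case $e>q'$, so that
$$
\delta-1\le\fl{q'/p}\le\fl{e/p}<\delta .
$$
Hence $v_p(N!)-q\ge2e-1$. Moreover, $\fl{q'/p}<\fl{(q'+s-r)/p}$ forces $s>r$.
It also shows that the last two base $p$ digits $q_0=s-r$ and $q_1$ of
$q=pq'+s-r$ satisfy $q_0+q_1\ge p$.

Now let $k$ be an integer with $k\le p$. Then $0\le\fl{(r+k-1)/p}\le r$. So
the second digit from the right of $pq+r+k-1$ lies between $q_0$ and
$q_0+r=s<p$. Adding $q$ to this number produces a carry, and Kummer's theorem
gives $p\mid\binom{N+k-1}q$. Since $p\mid h_i(q)$ for $i\ge1$, the sum in
\eqref{eq:sum} supplies the missing factor $p$.
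\end{proof}

The conjecture also concerns ramified primes, which are easier.

\begin{lemma}\label{lem:ram}
Replace the hypothesis $\left(\frac Dp\right)=-1$ by $v_p(D)=1$. Then
$v_p(A'(0))=-\frac12$ and $v_p(c(N))\ge v_p(N!)-N/2$.
\end{lemma}

\begin{proof}
We still have $\la_0(1-\la_0)\in\cO^\times$, $R\in\cO[[x]]$, \eqref{eq:RA}
and \eqref{eq:omega}. The class $\omega$ and its derivative $\omega'$ form an
$\cO$-basis of $H^1_{\rm dR}(E_0)$. By \eqref{eq:omega}, the endomorphism
$\sqrt D$ acts by
$$
\omega\mapsto\sqrt D\,\omega,\qquad
\omega'\mapsto2\sqrt D\,A'(0)\,\omega-\sqrt D\,\omega'.
$$
On the supersingular reduction, this endomorphism is Frobenius followed by an
isogeny of degree prime to $p$. It is therefore non-zero on the de Rham
cohomology of the reduction, and so $\sqrt D\,A'(0)$ is a unit.

By \eqref{eq:Leg}, every derivative at $x=0$ of a solution $y$ is an
$\cO$-linear combination of $y(0)$ and $y'(0)$. Since $v_p(n!)\le(n-1)/2$ for
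$n\ge1$, both $A$ and $B/\sqrt p$ lie in $\cO[[x/\sqrt p]]$. As $B'(0)$ is a
unit, this ring equals $\cO[[\Omega z/\sqrt p]]$. It contains $RA^k$, which
proves the bound.
\end{proof}

\begin{corollary}\label{cor:LS}
Let $f$ be a holomorphic modular form of weight $k\ge4$ on
$\mathrm{SL}_2(\Z)$ with integer coefficients. Let $p\ge k$ be a prime that
is inert or ramified in $\Q(\tau_0)$ and does not divide the conductor of
$\tau_0$. Let $\Omega_0$ be such that $E_2^*(\tau_0)/\Omega_0^2$,
$E_4(\tau_0)/\Omega_0^4$ and $E_6(\tau_0)/\Omega_0^6$ are algebraic and
$p$-integral, where $E_2^*=E_2-3/(\pi\operatorname{Im}\tau)$. Then
$$
\partial^Nf(\tau_0)/\Omega_0^{2N+k}\equiv0\pmod{p^m}\qquad
\text{for }N\ge\cl{m/2}p^2 .
$$
\end{corollary}

\begin{proof}
Put $\vartheta=\theta_3^2(\tau_0)/\Omega_0$. By \eqref{eq:MS}, the left-hand
side is a unit times $c(N)\vartheta^{2N+k}$. Since $p\ge5$, the identity
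$4(E_4^3-E_6^2)=27\la^2(1-\la)^2\theta_3^{24}$ shows that
$v_p(\vartheta)\ge0$. So the inert case follows from
Theorem~\ref{thm:B}(1).

In the ramified case we use
$24\,\partial\theta_3/\theta_3^5=E_2^*/\theta_3^4+2\la-1$. At $\tau_0$ the
left-hand side is a unit times $A'(0)$, by \eqref{eq:MS} and \eqref{eq:RA}.
Lemma~\ref{lem:ram} and the integrality of $E_2^*(\tau_0)/\Omega_0^2$ now
give $v_p(\vartheta^2)\ge\frac12$. Hence
$v_p(c(N)\vartheta^{2N+k})\ge v_p(N!)\ge2\fl{N/p^2}$.
\end{proof}

\section{The $p$-adic order of growth of the sequence $(c(N))_{N\ge0}$}
\label{sec:growth}

We now bound the valuations from above. The poles in \eqref{eq:pf} may be
dense in $\Z_p$, so the Weierstrass preparation theorem does not apply to
$F_r$ itself. We apply it to truncations instead.

\begin{lemma}\label{lem:growth}
Suppose that $F=F_r$ does not vanish at all integers $q\ge0$. Then there is a
constant $K$ such that, uniformly for $Z\ge2$ and integers $s\ge1$,
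$$
\#\{0\le q\le Z:\ v_p(F(q))>Ks^2\}=O\big((s^2+\log Z)(Zp^{-s}+1)\big).
$$
\end{lemma}

\begin{proof}
We drop the index $r$ and put $F^{[m]}=P+\sum_{l<m}\rho_l/(X-y_l)$. The Gauss
valuation of a series is the least valuation of its coefficients; it extends
multiplicatively to quotients. For $a\in\Z_p$ and an integer $s\ge0$, let
$V_m(s)$ be the Gauss valuation of $F^{[m]}(a+p^sX)$. Under this
substitution, the $l$-th fraction has Gauss valuation at least $2l-s$. Hence
$V(s)=\lim_mV_m(s)$ exists in $[-s,\infty]$, and
\begin{equation}\label{eq:stable}
V(s)=V_m(s)\quad\text{as soon as one of them is less than }2m-s .
\end{equation}
Note that $V(s)$ depends on $a$ only modulo $p^s$.

\medskip
{\sc Step 1: $V(0)$ is finite.}
The number $V_m(0)$ is the least valuation of a coefficient of the Laurent
series $P+\sum_{j\ge0}X^{-j-1}\sum_{l<m}\rho_ly_l^j$. If $V(0)=\infty$, then
$P=0$ and $\sum_l\rho_l\varphi(y_l)=0$ for every polynomial $\varphi$. By
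density, the same holds for every continuous $\varphi:\Z_p\to\Q_p$. Taking
characteristic functions of shrinking discs around $y_l$, we find $\rho_l=0$
for all $l$. This contradicts the hypothesis.

\medskip
{\sc Step 2: $V(s)\le Ks^2$ for all $a$ and all $s\ge1$.}
Fix an integer $m_0>V(0)/2$, and let $m\ge m_0$. Then $F^{[m]}/F^{[m_0]}-1$
has positive Gauss valuation. By Weierstrass preparation, the series
$F^{[m]}\prod_{l<m}(X-y_l)$ therefore has $m+m_1$ zeros $\zeta$ in the closed
unit disc, with $m_1$ independent of $m$, and
\begin{equation}\label{eq:Jensen}
V_m(s)=V(0)+\sum_\zeta\min(s,v_p(\zeta-a))-\sum_{l<m}\min(s,v_p(y_l-a)).
\end{equation}
In particular $V_m(1)\le V(0)+m+m_1$, so $V(1)$ is finite by
\eqref{eq:stable}. The first sum in \eqref{eq:Jensen} is concave in $s$, and
at most $mp^{-s}+1$ indices $l<m$ have $v_p(y_l-a)=s$. Thus, for $s\ge1$,
$$
V_m(s+1)\le2V_m(s)-V_m(s-1)+mp^{-s}+1 .
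$$
Suppose that an integer $L\ge s+m_0+1$ is an upper bound for $V(s-1)$ and
$V(s)$, and take $m=3L$. By \eqref{eq:stable}, $V_m$ agrees with $V$ at $s-1$
and $s$. The right-hand side is then at most $3L+s<2m-s-1$. Using
\eqref{eq:stable} again, we obtain
\begin{equation}\label{eq:second}
V(s+1)-V(s)\le V(s)-V(s-1)+3Lp^{-s}+1 .
\end{equation}
So every $V(s)$ is finite. Choose $s_1\ge2$ such that $6s^2\le p^s$ for
$s\ge s_1$. Then choose an integer $K\ge m_0+2$ such that
$$
V(s)\le Ks^2\quad\text{and}\quad V(s)-V(s-1)\le Ks
$$
for $1\le s\le s_1$ and all $a$; these are finitely many conditions. By
\eqref{eq:second} with $L=Ks^2$, both inequalities follow for all $s$ by
induction.

\medskip
{\sc Step 3: counting.}
There is a constant $C$ such that $v_p(q-y_l)\le l+C\log Z$ for all $l$ and
$0\le q\le Z$. Take $m=Ks^2+\cl{C\log Z}+1$ and $a=q$. Then
$v_p(F(q)-F^{[m]}(q))>Ks^2$ and $V_m(s)=V(s)\le Ks^2$. The valuation of
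$F^{[m]}(q)$ is the right-hand side of \eqref{eq:Jensen} with $s=\infty$. If
$v_p(\zeta-q)\le s$ for every zero $\zeta$, this is at most $V_m(s)$, and
hence $v_p(F(q))\le Ks^2$. Each of the $m+m_1$ zeros excludes at most one
residue class of $q$ modulo $p^s$.
\end{proof}

\begin{proof}[Proof of Theorem~{\em\ref{thm:B}(2)}]
Counting the multiples of each power of $p$ among the positive integers
$2(N+k-1-j)$, $0\le j<q$, shows that
$0\le v_p\binom{N+k-1}q\le\log_p(2N+2k)$. Therefore
$$
v_p(\gamma(N))=\frac N{p-1}-\frac N{p+1}+O(\log N)=\frac{2N}{p^2-1}+O(\log N),
$$
and the same estimate holds for the lower bound $v_p(N!)-q$ of Part (1). For
the upper bound we use $v_p(c(N))=v_p(\gamma(N))+v_p(F_r(q))$ and
Lemma~\ref{lem:growth}. The choice $s=\cl{\sqrt{\log Z}}$ gives the first
assertion, and $s=\cl{\log_pZ}$ gives the second.
\end{proof}

\section{The sequence $(\tilde c(N))_{N\ge0}$ modulo prime powers}
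\label{sec:per}

Periodicity holds exactly when the simple fractions in \eqref{eq:pf} are
absent. To decide when this happens, we express the $\rho_{r,l}$ as residues
on an annulus (Lemma~\ref{lem:res}) and relate these to the Fourier expansion
of $f$ (Lemmas~\ref{lem:Psi} and~\ref{lem:trace}).

For $i=1,2$ let $Y_i$ be the affine curve of $\Gamma(M)\cap\Gamma_0(p^i)$. It
classifies points $E$ of $Y$ together with a cyclic subgroup $C$ of order
$p^i$. Let $\pr:Y_1\to Y$ forget $C$, and let $\iota$ be the automorphism
$(E,C)\mapsto(E/C,E[p]/C)$ of $Y_1$. We normalise the level structure on
$E/C$ so that $\pr\circ\iota$ is the map $\tau\mapsto p\tau$.

A supersingular residue disc $\Delta$ of $Y$ over $\C_p$ has a Gross--Hopkins
coordinate $u$, and $h=\min(1,v_p(u))$ is the truncated valuation of the
Hasse invariant. Define subsets of $\Delta$ by
$$
\Delta_\out:\ \tfrac1{p(p+1)}<h<\tfrac1{p+1},\qquad
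\Delta_\mi:\ \tfrac1{p+1}<h<\tfrac p{p+1},\qquad
\Delta_\inn:\ h>\tfrac1{p+1}.
$$
We use the following facts; see \cite[Theorems~3.1 and 3.10.7]{Ka1},
\cite[\S\S3, 4]{Bu} and \cite{GK}.
\begin{enumerate}
\item[(C1)] If $0<h(E)<\frac p{p+1}$, then $E$ has a canonical subgroup $C$
of order $p$, and $\sigma(E)=(E,C)$ is an analytic section of $\pr$. For any
other subgroup $C'$ of order $p$, we have $h(E/C')=h(E)/p$, and $E[p]/C'$ is
canonical.
\item[(C2)] If $0<h(E)<\frac1{p+1}$, then $h(E/C)=ph(E)$ and $E[p]/C$ is not
canonical. If $\frac1{p+1}<h(E)<\frac p{p+1}$, then $h(E/C)=1-h(E)$ and
$E[p]/C$ is canonical.
\item[(C3)] The set $\pr^{-1}(\Delta_\inn)$ is an annulus.
\end{enumerate}
Put $\Fr=\pr\circ\iota\circ\sigma$. This map lifts Frobenius, so it induces a
permutation of the supersingular discs. From now on $\Delta$ is the disc of
$\tau_0$, and $\Delta'$, $\Delta''$ are its successive images. By (C1) and
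(C2), the map $\Fr:\Delta_\out\to\Delta'_\mi$ is finite of degree $p$, and
$\Fr$ gives isomorphisms $\Delta_\mi\to\Delta'_\mi\to\Delta''_\mi$. On the
middle annuli we have $\iota\circ\sigma=\sigma\circ\Fr$. There $\Fr^2$ is
division by $E[p]$, which does not change $\la$. So $\la$ identifies
$\Delta''$ with $\Delta$, and we regard $u,w,A,B$ as functions on both.

By Lemma~\ref{lem:fac}, $w$ maps $\Delta_\inn$ isomorphically onto the disc
$v_p(w)>\frac1{p+1}$ and preserves valuations. Also, $A^{1/2}$ is analytic
and without zeros on $\Delta_\inn$. On $\Delta_\out$ we have
$\frac1p-1<v_p(t)<0$, and we define an analytic square root of $A$ there by
\begin{equation}\label{eq:root}
A^{1/2}=(\varepsilon U_0)^{1/2}(1+t)^{1/2},\qquad
(1+t)^{1/2}=\sqrt{\kappa/p}\;u^{(p+1)/2}(1+1/t)^{1/2}.
\end{equation}
The residue of a differential on $\Delta_\out$ is the coefficient of $du/u$
in its Laurent expansion. Put
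$$
I(N)=\Res_{\Delta_\out}RA^kw^{-N-1}dw\qquad(N\in\Z).
$$

\begin{lemma}\label{lem:res}
If $I(N)=0$ for all $N<0$, then all $\rho_{r,l}$ vanish. If all $\rho_{r,l}$
vanish, then $I(N)=0$ for all but finitely many $N<0$.
\end{lemma}

\begin{proof}
Fix $r$ and $l$. Put $y=y_l$, $j=j_l$, $N=(p+1)y+r$ and $\alpha=N+k-1$. Then
$N=y-k-j$ is a negative integer, and $\alpha=y-j-1$. For $i>j$, the residue
of $J_i$ at $y$ is
$$
\frac{y(y-1)\cdots(y-j)}{(-1)^jp\,j!}\binom\alpha{i-j-1}.
$$
The first factor is non-zero because $y<0$. So $\rho_{r,l}$ is a non-zero
multiple of
$$
\sum_{i>j}\binom\alpha{i-j-1}h_i(y)=\coef{t^{j+1}}(1+1/t)^\alpha G_rH^N .
$$
Now insert \eqref{eq:root} in \eqref{eq:form}. Since
$(p+1)\alpha-N=-(p+1)(j+1)-r$, only the term $s=r$ contributes to $I(N)$, and
$I(N)$ is a non-zero multiple of the same coefficient.

Finally, every integer $N$ can be written as $(p+1)y+r$ with $y\in k+\Z$ and
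$0\le r\le p$. The number $-(py+r+k)$ is then an integer. It is non-negative
when $N$ is sufficiently negative, and in that case $y$ is one of the $y_l$.
\end{proof}

By the transformation law of $\theta_3$, the functions
$$
\mu_1(\tau)=\theta_3^2(\tau)/\theta_3^2(p\tau),\qquad
\mu(\tau)=\theta_3(\tau)/\theta_3(p^2\tau)
$$
are units on $Y_1$ and $Y_2$ respectively, and
$\mu^2(\tau)=\mu_1(\tau)\mu_1(p\tau)$. The trace of $R\mu^{2k}$ under the map
$Y_2\to Y_1$, $\tau\mapsto p\tau$, is the following regular function on
$Y_1$:
\begin{equation}\label{eq:Psi}
\Psi(\tau)=\sum_{j=0}^{p-1}(R\mu^{2k})\left(\frac{\tau+jM}p\right)
=\frac p{\theta_3^{2k}(p\tau)}\sum_na(pn)e^{2\pi in\tau/M}.
\end{equation}
We put $\Psi^*=\Psi\circ\iota^{-1}$. All these functions are defined over
$\overline\Q$.

\begin{lemma}\label{lem:Psi}
Condition {\em(a)} of Theorem~{\em\ref{thm:B}} holds if and only if
$\Psi^*=R_1\circ\pr$ for a regular function $R_1$ on $Y$.
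\end{lemma}

\begin{proof}
The second condition says that $\Psi(\tau/p)$ is invariant under $\Gamma(M)$.
This function is always invariant under $\Gamma(M)\cap\Gamma^0(p)$. That
group and $\tau\mapsto\tau+M$ generate $\Gamma(M)$, as one sees in
$\Gamma(M)/\Gamma(Mp)=\mathrm{SL}_2(\Z/p\Z)$. By \eqref{eq:Psi}, invariance
of $\Psi(\tau/p)$ under $\tau\mapsto\tau+M$ means that $a(pn)=0$ for
$p\nmid n$.
\end{proof}

The fact that the fibres of $w$ are governed by isogenies goes back to
\cite{GH}; see also \cite{Lo}. We need a version that keeps track of
$A^{1/2}$.

\begin{lemma}\label{lem:trace}
The function $w$ is a finite map of degree $p$ from $\Delta_\out$ onto the
annulus $\frac1{p+1}<v_p(w)<\frac p{p+1}$. Let $\mathcal T(w)$ be the trace
of $RA^k$ under this map. Then there is a constant $C_0\ne0$ such that
\begin{equation}\label{eq:trace}
\mathcal T(w)=C_0\,A^k\cdot(\Psi^*\circ\sigma)\qquad\text{on }\Delta''_\mi .
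\end{equation}
Moreover, $I(N)=0$ if and only if $\coef{w^N}\mathcal T=0$.
\end{lemma}

\begin{proof}
If $y(\tau)$ solves \eqref{eq:Leg}, then so does $\mu_1(\tau)y(p\tau)$. This
amounts to an identity of algebraic differential operators on $Y_1$, so it
also holds for $p$-adic solutions. On every supersingular disc,
\eqref{eq:Leg} has a basis of solutions that converge on the whole disc,
namely the coordinates of $\omega$ in the Gross--Hopkins horizontal basis.
Hence a solution on a subannulus extends to the disc.

We write $\mu_1$ also for $\mu_1\circ\sigma$. Given a solution $y$ on
$\Delta''$, the function $\mu_1\cdot(y\circ\Fr)$ is a solution on the annulus
$0<h<\frac p{p+1}$ of $\Delta'$, and so it extends to $\Delta'$. Doing this
twice, we get an endomorphism $\mathcal F$ of the space spanned by $A$ and
$B$ such that
$$
\mathcal Fy=\mu_1\cdot(\mu_1\circ\Fr)\cdot(y\circ\Fr^2)
\qquad\text{on both }\Delta_\out\text{ and }\Delta_\mi .
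$$
On $\Delta_\mi$ we have $y\circ\Fr^2=y$, so there $\mathcal F$ is
multiplication by a function without zeros. Since $\mathcal F$ has an
eigenvector, this function is constant. Thus $\mathcal F$ is a non-zero
scalar.

By (C2), the pair $(\sigma,\sigma\circ\Fr)$ lifts $\Delta_\out$ to $Y_2$.
Through this lift, $\mu$ becomes an analytic function on $\Delta_\out$ with
$\mu^2=\mu_1\cdot(\mu_1\circ\Fr)$. Taking $y=A$ and $y=B$, and using that
$\Delta_\out$ is connected, we find a constant $C_1\ne0$ such that
$$
w=w\circ\Fr^2,\qquad A^{1/2}=C_1\,\mu\cdot(A^{1/2}\circ\Fr^2)
\qquad\text{on }\Delta_\out .
$$
So $w$ is the map $\Fr:\Delta_\out\to\Delta'_\mi$ followed by isomorphisms,
which proves the first assertion.

Let $E'\in\Delta'_\mi$ and $E''=\Fr(E')$. By (C1), the lifts to $Y_2$ of the
$p$ points of $\Fr^{-1}(E')$ form the fibre over $\sigma(E')$ of the map used
in \eqref{eq:Psi}. Hence
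$$
\mathcal T(w(E''))=C_1^{2k}A^k(E'')\,\Psi(\sigma(E')).
$$
Since $\iota(\sigma(E'))=\sigma(E'')$, this is \eqref{eq:trace}.

Finally, a differential on an open annulus is exact if and only if its
residue vanishes. The residue of $dw/w$ on $\Delta_\out$ is $-p$. The trace
commutes with $d$ and sends $dw/w$ to $p\,dw/w$. It follows that
$I(N)=-\coef{w^N}\mathcal T$.
\end{proof}

\begin{proof}[Proof of Theorem~{\em\ref{thm:B}(3)}]
{\sc (a) implies (b).}
By Lemma~\ref{lem:Psi}, the right-hand side of \eqref{eq:trace} is
$C_0A^kR_1$, which is analytic on $\Delta''_\inn$. So $\mathcal T$ contains
no negative powers of $w$. By Lemmas~\ref{lem:trace} and~\ref{lem:res}, all
$\rho_{r,l}$ vanish, that is,
\begin{equation}\label{eq:analytic}
\tilde c(N)=b^N\kappa^qP_r(q),\qquad P_r\in\cO+p\cO\langle X\rangle .
\end{equation}
Now $P_r(q+p^{e-1})\equiv P_r(q)$ and $\kappa^{p^{e-1}}\equiv1$ modulo $p^e$.
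Therefore
\begin{equation}\label{eq:cper}
\tilde c\big(N+p^{e-1}(p+1)\big)\equiv b^{(p+1)p^{e-1}}\,\tilde c(N)
\pmod{p^e}
\end{equation}
for all $N\ge0$. Since $b$ has finite order modulo $p^e$, this gives (b).

\medskip
It is clear that (b) implies (c).

\medskip
{\sc (c) implies (a).}
Suppose that some $\rho_{r,l}\ne0$. For each $n$ choose an integer
$0\le q_n<p^{n+1}$ with $v_p(q_n-y_l)=n$. Let $l'\ne l$. If $v_p(l-l')\ne n$,
then $v_p(q_n-y_{l'})\le v_p(l-l')$. If $v_p(l-l')=n$, then $q_n<p|l-l'|$. In
both cases $v_p(q_n-y_{l'})=O(\log(l'+2))$, uniformly in $n$. Hence the
$l$-th fraction in $F_r(q_n)$ is unbounded as $n\to\infty$, while the rest
stays bounded. This contradicts (c).

So all $\rho_{r,l}$ vanish. By Lemmas~\ref{lem:res} and~\ref{lem:trace},
$\mathcal T$ contains only finitely many negative powers of $w$. By
\eqref{eq:trace}, the function $\Psi^*\circ\sigma$ then extends from
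$\Delta''_\mi$ to a meromorphic function $G$ on $\Delta''_\inn$. The
difference $\Psi^*-G\circ\pr$ is meromorphic on $\pr^{-1}(\Delta''_\inn)$ and
vanishes on the open subset $\sigma(\Delta''_\mi)$. By (C3), it vanishes
identically.

Thus $\Psi^*$ is constant on infinitely many fibres of $\pr$. Let $R_1$ be
its trace to $Y$, divided by $p+1$. The algebraic function
$\Psi^*-R_1\circ\pr$ has infinitely many zeros on the irreducible curve
$Y_1$, so it is zero. Lemma~\ref{lem:Psi} now gives (a).
\end{proof}

\section{Romik's sequence modulo prime powers $p^e$ with $p\equiv3$ (mod 4)}
\label{sec:d}

It remains to specialise the results to $f=\theta_3$ and $\tau_0=i$, and to
compute the constant in \eqref{eq:cper}.

\begin{proof}[Proof of Theorem~{\em\ref{thm:A}}]
Here $k=\frac12$, $M=4$, $D=-4$ and $\la_0=\frac12$. The coefficients $a(n)$
are supported on twice the squares, so condition (a) holds. We may therefore
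use \eqref{eq:analytic} and \eqref{eq:cper}. For $N=2n$ the remainder $r$
equals $2n_0\le p-1$, and
$$
\gamma(2n)=\frac{(4n)!}{(4n-2q)!}\cdot\frac{(pq+r)!}{4^q\,p^q\,q!}.
$$
Consequently
\begin{equation}\label{eq:dc}
\tilde d(n)=4^{-q}\,\tilde c(2n)\prod_{1\le j\le pq+r,\ p\nmid j}j .
\end{equation}

(1) By \eqref{eq:dc}, $\tilde d(n)$ is $p$-integral. Put
$m=\fl{(4n-2q)/p}=2q+\fl{2r/p}$. Since $2r<2p$ and $2r\ne p$, we have
$(p+1)m\le4n$, and so $m+\fl{m/p}\le\fl{4n/p}$. Counting the multiples of $p$
and of $p^2$, we get
$$
v_p(d(n))\ge v_p\left(\frac{(4n)!}{(4n-2q)!}\right)
\ge\fl{\frac{4n}p}-m+\fl{\frac{4n}{p^2}}-\fl{\frac mp}\ge\fl{\frac{4n}{p^2}}.
$$

(2) By \eqref{eq:Romik} we have $A'(0)=0$. Solving \eqref{eq:Leg} then gives
$$
A=\sum_{j\ge0}\big(1\cdot5\cdots(4j-3)\big)^2\frac{x^{2j}}{(2j)!}.
$$
On the other hand, $A=\varepsilon\cdot(1+u^{p+1}/p+O(u^{2p+2}))$. Put
$\Pi=1\cdot5\cdots(2p-1)$. Comparing the coefficients of $x^{p+1}$ and using
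Wilson's theorem, we find
$$
\beta^{p+1}\equiv p\,\Pi^2/(p+1)!\equiv-\Pi^2\pmod p .
$$
By \eqref{eq:b} we have $b=-\sqrt2\beta$, so
$b^{p+1}\equiv-2^{(p+1)/2}\Pi^2$ (mod~$p$).

If $n$ increases by $\frac12p^{e-1}(p+1)$, then $q$ increases by $p^{e-1}$.
The product in \eqref{eq:dc} then acquires a full set of units modulo $p^e$,
whose product is $-1$. By \eqref{eq:cper}, $\tilde d(n)$ is multiplied modulo
$p^e$ by
$$
(-b^{p+1}/4)^{p^{e-1}}\equiv\big(2^{(p-3)/2}\Pi^2\big)^{p^{e-1}}.
$$
This proves \eqref{eq:dper}. The multiplier is the square of an integer prime
to $p$, raised to the power $p^{e-1}$. Its order modulo $p^e$ therefore
divides $(p-1)/2$, which gives the period.

(3) By \eqref{eq:analytic} and \eqref{eq:dc}, we have
$v_p(\tilde d(n))=v_p(P_r(q))$, and in particular $v_p(P_r(0))=v_p(d(n_0))$.
Since $d(n_0)$ is odd \cite{Sc}, the series $P_r$ is not zero. By Weierstrass
preparation, it is a polynomial $Q$ times a unit of $\cO\langle X\rangle$.
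Finally, $P_r\equiv P_r(0)$ (mod~$p$). So $P_r(q)$ is a unit for all $q$ if
and only if $p\nmid d(n_0)$.
\end{proof}

\section{Some open problems}
\label{sec:open}

We end with the limits of these results.

(1) We have not removed the exceptional set from Theorem~\ref{thm:B}(2). For
Romik's sequence there are no exceptions in the classes with $p\nmid d(n_0)$.
In the other classes, the relation $v_p(d(n))\sim4n/(p^2-1)$ holds without
exception if and only if $v_p(q-\zeta)=o(q)$ as $q\to\infty$, for every root
$\zeta\in\Z_p$ of $Q$. We cannot prove this Diophantine property.

(2) Theorem~\ref{thm:B} does not treat primes that divide the level of $f$ or
the conductor of $\tau_0$.

(3) We do not claim that the period in Theorem~\ref{thm:A}(2) is minimal. It
is not for $p=7$ and $e=1$, where the multiplier in \eqref{eq:dper} is 1.

\begin{thebibliography}{99}

\bibitem{AI} F. Andreatta and A. Iovita, {\em Katz type $p$-adic
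$L$-functions for primes $p$ non-split in the CM field}, arXiv:1905.00792.

\bibitem{BKY} K. Bannai, S. Kobayashi and S. Yasuda, {\em The radius of
convergence of the $p$-adic sigma function}, Math. Z. {\bf286} (2017),
751--781.

\bibitem{Bu} K. Buzzard, {\em Analytic continuation of overconvergent
eigenforms}, J. Amer. Math. Soc. {\bf16} (2003), 29--55.

\bibitem{GK} E. Z. Goren and P. L. Kassaei, {\em The canonical subgroup: a
``subgroup-free'' approach}, Comment. Math. Helv. {\bf81} (2006), 617--641.

\bibitem{Gr} B. H. Gross, {\em On canonical and quasi-canonical liftings},
Invent. Math. {\bf84} (1986), 321--326.

\bibitem{GH} B. H. Gross and M. J. Hopkins, {\em Equivariant vector bundles
on the Lubin--Tate moduli space}, Contemp. Math. {\bf158} (1994), 23--88.

\bibitem{GMR} P. Guerzhoy, M. H. Mertens and L. Rolen, {\em Periodicities for
Taylor coefficients of half-integral weight modular forms}, Pacific J. Math.
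{\bf307} (2020), 137--157.

\bibitem{Ka1} N. M. Katz, {\em $p$-adic properties of modular schemes and
modular forms}, Lecture Notes in Math. {\bf350}, Springer, 1973, 69--190.

\bibitem{Ka2} N. M. Katz, {\em Crystalline cohomology, Dieudonn\'e modules,
and Jacobi sums}, in: Automorphic Forms, Representation Theory and Arithmetic
(Bombay, 1979), Springer, 1981, 165--246.

\bibitem{Ka3} N. M. Katz, {\em Divisibilities, congruences, and Cartier
duality}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf28} (1981), 667--678.

\bibitem{KaM} N. M. Katz and B. Mazur, {\em Arithmetic Moduli of Elliptic
Curves}, Princeton University Press, 1985.

\bibitem{KL} J. Kim and Y. Lee, {\em $p$-adic properties for Taylor
coefficients of half-integral weight modular forms on $\Gamma_1(4)$},
arXiv:2109.08778.

\bibitem{KM} C. Krattenthaler and T. W. M\"uller, {\em The congruence
properties of Romik's sequence of Taylor coefficients of Jacobi's theta
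function $\theta_3$}, arXiv:2304.11471.

\bibitem{Kr} D. Kriz, {\em A new $p$-adic Maass--Shimura operator and
supersingular Rankin--Selberg $p$-adic $L$-functions}, arXiv:1805.03605.

\bibitem{LS} H. Larson and G. Smith, {\em Congruence properties of Taylor
coefficients of modular forms}, Int. J. Number Theory {\bf10} (2014),
1501--1518.

\bibitem{Lo} C. Y. Lo, {\em Domains of injectivity for the Gross--Hopkins
period map}, arXiv:1312.0034.

\bibitem{Ro} D. Romik, {\em The Taylor coefficients of the Jacobi theta
constant $\theta_3$}, Ramanujan J. {\bf52} (2020), 275--290.

\bibitem{Sc} R. Scherer, {\em Congruences modulo primes of the Romik sequence
related to the Taylor expansion of the Jacobi theta constant $\theta_3$},
arXiv:1904.04509.

\bibitem{Wa} T. Wakhare, {\em Romik's conjecture for the Jacobi theta
function}, arXiv:1909.01485.

\end{thebibliography}
\end{document}
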